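# Coherence semantics determines strong normalization and the length of longest reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carvalho and Tortora de Falco showed that the relational interpretations of two cut-free nets of linear logic determine whether their cut is strongly normalizable and, if so, the length of its longest reduction. They asked whether the multiset-based coherence semantics, from which nets cannot be recovered, does the same. We answer this positively. It suffices to know the points that are simultaneously uniform for coherence spaces and for hypercoherences. Strong normalization is determined even by the set-based versions of these semantics, although the length is not.

## 1. Introduction

Let $\pi,\pi'$ be cut-free nets of multiplicative exponential linear logic (MELL). Let $(\pi|\pi')$ be the net obtained by cutting a conclusion of $\pi$ against a conclusion of $\pi'$. Write $\mathrm{strong}(\rho)$ for the maximal length of a reduction from a strongly normalizable (SN) net $\rho$.

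**Previous results.** The best known result is due to de Carvalho and Tortora de Falco [1, Cor. 40 and Thm. 57], building on [2, 3]. It says that the relational interpretations $[\![\pi]\!]$ and $[\![\pi']\!]$ determine whether $(\pi|\pi')$ is SN, and the value of $\mathrm{strong}(\pi|\pi')$. For the λ-calculus, maximal lengths have been read off type derivations [6, 7], and Accattoli [8] has revisited the extraction of bounds from relational interpretations.

The relational model has since been proved injective [4]: it determines the whole η-expanded cut-free net. The multiset-based coherence semantics keeps only the *uniform* relational points, and it is not injective [5]. The conclusion of [1] asks whether the theorem holds for this semantics. To my knowledge the question has remained open.

**New results.** We strengthen both halves of the theorem of [1]. We replace $[\![\pi]\!]$ by a subset $U(\pi)$ contained in both the coherence and the hypercoherence interpretation.

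- **Theorem A.** For all untyped nets of [1], strong normalization of $(\pi|\pi')$ is determined by each of four semantics: coherence and hypercoherence, multiset-based and set-based.
- **Theorem B.** For the same nets, each of the two multiset-based semantics gives the exact value of $\mathrm{strong}(\pi|\pi')$.
- **Theorem C.** For typed nets with atomic axioms, the same formula holds in the usual multiset-based coherence and hypercoherence models, even when every propositional variable is interpreted by a one-point space.

The coherence semantics of untyped nets has to be specified. We do this in §2.3, and it agrees with the usual semantics at every type. Section 7 shows that the hypotheses of the length theorems cannot be dropped.

The difficulty is that the minimal experiments used in [1] need not be uniform. Moreover, they put nonempty labels on weakenings, and deleting such labels can destroy uniformity. We label weakenings so that deletion can only lower coherence (Lemma 5). Correctness of the net then forces the resulting points to be uniform.

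## 2. Definitions and statements

### 2.1 Nets

We use the untyped nets and the reduction of [1]. The links are ax, cut, $1$, $\bot$, $\otimes$, ⅋, $\flat$, $?$ and $!$. Edges are *logical* or *structural*.

- A $\flat$-link (dereliction) has a logical premise and a structural conclusion.
- A $?$-link has $n\ge0$ structural premises and a logical conclusion. It is a *weakening* if $n=0$.
- A $!$-link, or *box*, has one logical *main* conclusion and some structural *auxiliary* conclusions. It has a *content* with matching conclusions.

At every depth, all switchings of the ⅋- and $?$-links are acyclic. A *net* has only logical conclusions, whereas a *$\flat$-net* may have structural ones. In a net, following structural edges downwards *attaches* each $\flat$-link to a unique $?$-link.

The reduction steps are ax, $1/\bot$, $\otimes$/⅋ and $!/?$. The last applies to a cut between a box $o$ and a $?$-link $w$. It removes both, and replaces each $\flat$-link attached to $w$ by a cut against a copy of the content of $o$. This cut and this step are *erasing* if $w$ is a weakening.

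A cut to which no step applies is a *clash*. A net is SN if it has no infinite reduction and no reduct containing a clash. A step is *stratified* if it reduces a non-erasing cut of least depth among the non-erasing cuts.

We use three known facts.

**(F1)** A net that reduces by non-erasing steps to a net with only erasing cuts is SN [1, Conservation Theorem 42].

**(F2)** Every SN net $\rho$ has a stratified reduction, of some length $L$, to a net with only erasing cuts, say $h$ of them, such that $\mathrm{strong}(\rho)=L+h$. This is [1, Prop. 16]; the final erasing phase there removes the cuts one at a time, deepest first.

**(F3)** The depth-0 part of a nonempty $\flat$-net can be built from single premise-free links by three operations: juxtaposition; adding a ⅋-, $\flat$- or $?$-link below one structure; and joining two structures by a $\otimes$- or cut-link. This is sequentialization with Mix [14, 15], with boxes regarded as generalized axioms and $?$-links as iterated ⅋-links.

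### 2.2 Experiments

Over a countably infinite set of variables $\alpha$, *points* are given by
$$x::=\alpha\mid\alpha^\perp\mid 1\mid\bot\mid x\otimes x\mid x\mathbin{⅋}x\mid\ ![x_1,\dots,x_n]\mid\ ?[x_1,\dots,x_n],$$
where brackets denote finite multisets. This is the set $D$ of [1], with connectives in place of polarities. Negation $x^\perp$ exchanges dual symbols throughout.

The *size* $|x|$ is the number of nodes of $x$ as a tree, extended additively to tuples and multisets. A point or tuple is *closed* if it has no variables, and *exhaustive* if $![\,]$ does not occur in it. Its *support* is obtained by hereditarily turning multisets into sets.

A *skeleton* $\Sigma$ of a $\flat$-net assigns to each box of depth 0 a finite family of skeletons of its content, called its *copies*. It is *full* if these families are nonempty at every depth. A skeleton determines the *occurrences* of edges and links. Let $s(\Sigma)$ be the number of occurrences of logical edges.

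An *experiment* $e$ is a skeleton with a labelling of the edge occurrences by points, subject to these rules.

- The conclusions of an axiom have dual labels, and so do the premises of a cut.
- The links $1,\bot,\otimes$, ⅋ apply their symbol to the labels of their premises.
- A $\flat$-link turns $x$ into $?[x]$.
- A $?$-link with premises $?\mu_1,\dots,?\mu_n$, where $n\ge1$, has conclusion $?\sum_i\mu_i$. A weakening has any label $?\mu$.
- The main conclusion of a box has label $![x_j]_j$, where the $x_j$ are the main labels of its copies. An auxiliary conclusion has label $?\sum_j\mu_j$, where the $?\mu_j$ are the corresponding labels of the copies.

The *result* of $e$ is the tuple of labels of the conclusions. We call $e$ *full* if its skeleton is full, and *ordinary* if all weakenings are labelled $?[\,]$. The relational interpretation $[\![\pi]\!]$ is the set of results of ordinary experiments. For $e$ with skeleton $\Sigma$, put
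$$s(e)=s(\Sigma),\qquad r(e)=|\text{result of }e|+|W(e)|,$$
where $W(e)$ is the sum of the multisets labelling the weakening occurrences.

### 2.3 Uniform points

Following Bucciarelli–Ehrhard [11] and Boudes [12], we use three signs $-<0<+$, meaning strictly incoherent, neutral and strictly coherent. Let $a\otimes b$ be $-$ if $a$ or $b$ is $-$, be $0$ if both are $0$, and be $+$ otherwise. Put $a\mathbin{⅋}b=-((-a)\otimes(-b))$. Both operations are monotone.

A *mode* consists of a choice of $k=2$ (coherence) or $k=\infty$ (hypercoherence), and a choice of "multiset" or "set". In a given mode, a *family* of points or experiments is a finite nonempty indexed family with at most $k$ members.

Consider a family of multisets $\mu_i=[x_j]_{j\in J_i}$, with the $J_i$ disjoint, and let $J=\bigcup_iJ_i$.

- A *section* is a subset $K\subseteq J$ with at most $k$ elements that meets every $J_i$. Its sign is that of the family $(x_j)_{j\in K}$.
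- A *transversal* is a section meeting every $J_i$ exactly once.
- The family is *balanced* if $J$ is a union of transversals of sign $0$. In the multiset modes this union must be disjoint.

The sign $\kappa(x_i)_i$ of a family of closed points is defined by induction on height.

1. It is $0$ if the outermost symbols (*heads*) are not all equal, or if the points are all $1$ or all $\bot$.
2. $\kappa(x_i\otimes y_i)_i=\kappa(x_i)_i\otimes\kappa(y_i)_i$, and likewise for ⅋.
3. $\kappa(!\mu_i)_i$ is $-$ if some section has sign $-$. Otherwise it is $0$ if the family is balanced, and $+$ if not.
4. $\kappa(?\mu_i)_i$ is $+$ if some section has sign $+$. Otherwise it is $0$ if the family is balanced, and $-$ if not.

Directly from the definition,
$$\kappa(x_i^\perp)_i=-\kappa(x_i)_i,\qquad \kappa(![x_i])_i=\kappa(?[x_i])_i=\kappa(x_i)_i.\tag{1}$$

Distinct heads never meet at a fixed type. Without types, some neutrality between distinct points is unavoidable, because symmetry and duality force $\kappa(x,x^\perp)=0$. Moreover, if a pair of distinct heads were assigned a nonzero sign, that pair or its dual would have sign $+$. A cut-free net contracting two such links would then have empty interpretation.

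A closed point is *uniform* if the one-member family it forms has sign $0$. Thus a tensor or par is uniform iff both components are. A point $!\mu$ (respectively $?\mu$) is uniform iff its elements are uniform and no subfamily of $\mu$ has sign $-$ (respectively $+$).

Variables receive their coherence from a valuation. Fix once and for all a map $\theta$ from variables to closed points that takes every value infinitely often, and extend it to a substitution. A point $z$ is *uniform* if $\theta z$ is. A tuple is uniform if all its components are.

The *multiset-based coherence* (or *hypercoherence*) *interpretation* of $\pi$ is the set of elements of $[\![\pi]\!]$ that are uniform in the corresponding multiset mode. The *set-based* interpretation is the set of supports of the closed elements that are uniform in the corresponding set mode. Put
$$U(\pi)=\{z\in[\![\pi]\!]: z\text{ is uniform in all four modes}\}.$$
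Call a set $S$ *admissible for $\pi$* if $U(\pi)\subseteq S\subseteq[\![\pi]\!]$. Both multiset-based interpretations are admissible.

### 2.4 The theorems

From now on, $\pi$ and $\pi'$ are cut-free nets with conclusions $\mathbf d,c$ and $\mathbf d',c'$. The net $(\pi|\pi')$ cuts $c$ against $c'$.

Let $\le$ be the preorder on closed points familiar from the Scott model [13]. It relates only points with the same head, is reflexive on units, and is componentwise on $\otimes$ and ⅋. On exponentials,
$$!\mu\le\ !\lambda\iff\forall a\in\mu\ \exists b\in\lambda:\ a\le b,\qquad ?\mu\le\ ?\lambda\iff\forall b\in\lambda\ \exists a\in\mu:\ a\le b.$$
We have $x\le y$ iff $y^\perp\le x^\perp$.

**Theorem A.** *Let $S,S'$ be admissible for $\pi,\pi'$. Then $(\pi|\pi')$ is SN iff there are closed exhaustive $z\in S$ and $z'\in S'$ with $(z'_{c'})^\perp\le z_c$.*

Exhaustiveness and $\le$ depend only on supports. So this criterion can be read in any of the four interpretations.

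An *instance* of an exhaustive tuple $z$ is a pair $(x,W)$ obtained as follows. Replace each occurrence of $?[\,]$ in $z$, independently, by some closed $?\mu$, possibly empty. Then substitute closed points for the variables. The resulting tuple is $x$, and $W$ is the sum of the inserted multisets $\mu$.

A *match* $m$ of $(S,S')$ consists of exhaustive $z\in S$ and $z'\in S'$, together with instances $(x,W)$ and $(x',W')$ of them such that $x_c=(x'_{c'})^\perp$. Put
$$\mathrm{in}(m)=|z|+|z'|,\qquad \mathrm{out}(m)=|x_{\mathbf d}|+|x'_{\mathbf d'}|+|W|+|W'|.$$
These notions refer only to the sets $S$ and $S'$.

**Theorem B.** *Let $S,S'$ be admissible for $\pi,\pi'$. A match exists iff $(\pi|\pi')$ is SN. In that case*
$$\mathrm{strong}(\pi|\pi')=\tfrac12\Big(\min_m\mathrm{in}(m)-\min_m\mathrm{out}(m)\Big),\tag{2}$$
*and a single match attains both minima.*

The case $S=[\![\pi]\!]$, $S'=[\![\pi']\!]$ is a reformulation of the main theorem of [1].

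**Theorem C.** *Let $(\pi|\pi')$ be a typed MELL net with atomic axioms. Let $S,S'$ be the usual interpretations of $\pi,\pi'$ in multiset-based coherence spaces, or in multiset-based hypercoherences, with every propositional variable interpreted by the one-point space. Write that point as $1$ at type $X$ and as $\bot$ at type $X^\perp$. Then (2) holds.*

In Theorem C the points have no variables, so no valuation or substitution is involved.

## 3. Coherence of experiments

The results of this section hold in each of the four modes.

We first compare §2.3 with the usual models [9, 10]. Write $\hat x$ for $x$ in the multiset modes, and for the support of $x$ in the set modes. Let $T$ be a formula without propositional variables. A point has *type* $T$ if its symbols follow those of $T$.

**Lemma 1.** *A point $x$ of type $T$ is uniform iff $\hat x$ lies in the usual web of $T$. A family $(x_i)_i$ of uniform points of type $T$ has sign $0$ if $\{\hat x_i\}_i$ is a singleton, sign $+$ if it is a coherent non-singleton, and sign $-$ if it is not coherent.*

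*Proof.* We use induction on $T$. The units are clear. In the usual models, a set is coherent in a tensor iff both projections are, which is clause 2. Negation exchanges coherent and non-coherent non-singletons, which is (1). It remains to treat $!T$.

The web of $!T$ consists of the finite multisets, or sets, of web points whose nonempty subsets of size at most $k$ are coherent. By induction, this is uniformity. A set $u$ of such points is coherent iff every $v\subseteq\bigcup u$ of size at most $k$ that meets each member of $u$ is coherent. These $v$ are exactly the sets of values of sections. By induction, the transversals of sign $0$ are those on which $\hat x_j$ is constant. So a family is balanced iff $u$ is a singleton. This is clause 3. ∎

The usual interpretation of a net is computed by experiments with labels in the webs. In a cut-free net every logical label is a subterm of the result, and uniformity passes to subterms. Hence, for cut-free axiom-free typed nets, the interpretations of §2.3 are the usual ones; see also [5, 12].

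Call a closed point *thin* if all its $!$-multisets are singletons. Such points arise from the 1-experiments of [5] and resemble the unitary types of [8]. Put
$$P=\{\,?[w] : w^\perp\text{ is thin}\,\}.$$

**Lemma 2.** *Every family of thin points has sign $\le0$, and every thin point is uniform. Every family of elements of $P$ has sign $\ge0$.*

*Proof.* The first claim is by induction on height. The operations $\otimes$ and ⅋ preserve signs $\le0$. The case of $!$ follows from (1). In the case of $?$, no section has sign $+$. Uniformity follows by a second induction, using the description in §2.3. The last claim follows from the first and (1). ∎

The next lemma adapts the soundness of non-uniform coherence [11, 12] to untyped nets with labelled weakenings. Call a list of signs *valid* if it contains $+$ or consists only of zeros.

**Lemma 3.** *Let $Q$ be either $P$ or $\{?[\,]\}$. Let $(e_i)_i$ be a family of closed experiments of a $\flat$-net, with all weakening labels in $Q$. Give each conclusion $a$ the sign $\kappa(e_i(a))_i$. Then the list of these signs is valid.*

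*Proof.* We begin with an observation on sums. Suppose $\mu_i=\sum_{l\in L_i}\lambda_l$, with the $L_i$ disjoint. If $K$ is a section of $(L_i)_i$, then any section of $(\lambda_l)_{l\in K}$ is a section of $(\mu_i)_i$. The same holds with "transversal" throughout. This has two consequences.

(a) If $\kappa(?\lambda_l)_{l\in K}=+$ for some section $K$, then $\kappa(?\mu_i)_i=+$.

(b) Suppose $\bigcup L_i$ is a union, disjoint in the multiset modes, of transversals $K$ with $\kappa(?\lambda_l)_{l\in K}=0$. Then $(\mu_i)_i$ is balanced, so $\kappa(?\mu_i)_i\ge0$.

We now use induction on depth, and then on the construction (F3).

*Premise-free links other than boxes.* An axiom gives two opposite signs. A unit gives $0$. A weakening gives a sign $\ge0$, by Lemma 2 or because a family of empty multisets is balanced. These lists are valid.

*Juxtaposition, ⅋, $\flat$ and $?$.* Juxtaposition and ⅋ clearly preserve validity, and $\flat$ does so by (1). For a $?$-link, (a) shows that the conclusion has sign $+$ if some premise does. By (b), it has sign $\ge0$ if all premises have sign $0$. So validity is preserved.

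*Tensor and cut.* Suppose the lists $\Gamma,a$ and $\Delta,b$ are valid. If $\Gamma$ or $\Delta$ contains $+$, then $\Gamma,\Delta,a\otimes b$ is valid. Otherwise $a,b\ge0$, and either $a\otimes b=+$ or all the signs are $0$. For a cut we have $b=-a$, so $a\otimes b\ne+$. Deleting this entry preserves validity.

*A box.* Let $L_i$ index its copies in $e_i$. Assume that no conclusion has sign $+$; we show that all have sign $0$.

For each section $K$ of $(L_i)_i$, apply the induction hypothesis to the copies indexed by $K$. By (a), their auxiliary signs are $\le0$, so their main sign is $\ge0$. Therefore the main conclusion of the box does not have sign $-$, and so it has sign $0$.

It follows that $\bigcup L_i$ is a union, disjoint in the multiset modes, of transversals $K$ of main sign $0$. For each such $K$, validity forces all auxiliary signs to be $0$. By (b), every auxiliary conclusion of the box has sign $\ge0$, hence $0$. ∎

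**Corollary 4.** *Let $e$ be a closed experiment of $(\pi|\pi')$ with all weakening labels in $Q$. If its result is uniform, then so are $e(c)$ and $e(c')$.*

*Proof.* Apply Lemma 3 to the one-member families given by restricting $e$ to $\pi$ and to $\pi'$. All conclusions other than $c,c'$ have sign $0$, so $c$ and $c'$ have signs $\ge0$. By (1) these two signs are opposite. ∎

A *pruning* of a closed point is obtained by replacing some disjoint occurrences of subterms belonging to $P$ by $?[\,]$.

**Lemma 5.** *Let $(x_i)_i$ be a family of closed points containing no empty multiset, and let $\bar x_i$ be a pruning of $x_i$. Then $\kappa(\bar x_i)_i\le\kappa(x_i)_i$.*

*Proof.* We use induction on height. Pruning preserves heads, which settles clause 1. Clause 2 follows by monotonicity.

Suppose some $x_i$ is itself replaced by $?[\,]$. If all are, the new sign is $0$, while the old sign is $\ge0$ by Lemma 2. If not all are, the pruned family has both an empty and a nonempty multiset. It then has no section and is not balanced, so its sign is $-$.

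In the remaining cases the two families have the same sections. By induction, pruning does not increase the sign of any section.

*Head $?$.* We may assume the old sign is not $+$. Then no section has sign $+$, before or after pruning, so the new sign is $\le0$. If it is $0$, the pruned family is balanced. Its transversals of sign $0$ had sign $\ge0$, hence $0$, before pruning. So the old family is balanced and has sign $0$.

*Head $!$.* We may assume the new sign is not $-$. Then no section has sign $-$, before or after pruning, so the old sign is $\ge0$. If it is $0$, the old family is balanced. Its transversals of sign $0$ have sign $\le0$, hence $0$, after pruning. So the new sign is $0$. ∎

## 4. One skeleton with two labellings

The counting method of this section comes from [1, 2]. We redo it because we need to choose the skeleton independently of the labels.

**Lemma 6.** *Let $\rho\to\rho_1$ be a non-erasing step on a cut $t$ of depth $\delta$.*

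*(a) Every full experiment $e$ of $\rho$ yields a full experiment $e_1$ of $\rho_1$ with the same result, the same multiset of weakening labels, and $s(e_1)\le s(e)-2$.*

*(b) For every full skeleton $\Sigma_1$ of $\rho_1$ there is a full skeleton $\Sigma$ of $\rho$ with the following properties.*

- *The boxes of depth less than $\delta$ have the same numbers of copies in $\Sigma$ and $\Sigma_1$.*
- *$s(\Sigma)=s(\Sigma_1)+2n$, where $n$ is the number of occurrences of $t$ in $\Sigma$.*
- *Every closed labelling of $\Sigma_1$ yields a closed labelling of $\Sigma$ with the same result and the same multiset of weakening labels. If no empty multiset occurs in the first labelling, none occurs in the second.*

*Proof.* The step removes the two premises of $t$. In an ax step, we regard the other conclusion of the axiom as the surviving edge. Working at each occurrence of $t$ separately, we put all other occurrences of logical edges in bijection with those of $\rho_1$, preserving labels.

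For the ax, $1/\bot$ and $\otimes$/⅋ steps, keep the numbers of copies. The labels of the removed edges are determined by the other labels, and the rules before and after the step are equivalent.

Consider a $!/?$ step between a box $o$ and a $?$-link $w$. For (a), duality at $t$ gives a bijection between the copies of $o$ and the $\flat$-occurrences attached to $w$, under which main labels are dual to premise labels. Move each copy to its $\flat$-occurrence.

For (b), collect all occurrences in $\Sigma_1$ of the dispatched contents of $o$, and make them the copies of $o$. This does not depend on labels. There are $p\ge1$ of them, since $w$ has a premise and $\Sigma_1$ is full. Given a labelling, let $x_1,\dots,x_p$ be their main labels. The premises of $t$ receive the dual labels $![x_1,\dots,x_p]$ and $?[x_1^\perp,\dots,x_p^\perp]$.

In both directions, every $\flat$-occurrence not attached to $w$ stays attached to the same $?$-link occurrence. So the other logical labels still obey the rules, and they determine the structural labels. No $?$-link loses all its premises, so weakening occurrences correspond bijectively. In (b), no empty multiset is introduced.

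Each occurrence of $t$ accounts for exactly two edge occurrences, and $t$ occurs at least once in a full skeleton. ∎

**Proposition 7.** *Let $\rho$ be SN. Let $\rho=\rho_0\to\dots\to\rho_L=\nu$ be any stratified reduction to a net with only erasing cuts, say $h$ of them. With $e$ ranging over the full experiments of $\rho$,*
$$\mathrm{strong}(\rho)=L+h=\tfrac12\big(\min_e s(e)-\min_e r(e)\big).$$
*Moreover, some full skeleton $\Sigma$ with $s(\Sigma)=\min_e s(e)$ carries two closed experiments $e^{\min}$ and $e^{\mathrm u}$ such that:*

- *$r(e^{\min})=\min_e r(e)$;*
- *the result of $e^{\mathrm u}$ is thin, its weakening labels lie in $P$, and none of its labels contains an empty multiset.*

*Proof.* Let $N$ be the number of logical edges of $\nu$, at all depths.

*Lower bounds.* Arrange these edges in a forest. The children of the conclusion of a $\otimes$- or ⅋-link are its premises. The child of the main conclusion of a box is the main conclusion of its content. The children of the conclusion of a $?$-link are the premises of the attached $\flat$-links. The roots are the conclusions of $\nu$ and the premises of its cuts.

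In a full experiment, the label of any occurrence of an edge has size at least the number of edges in its subtree. Consider a cut whose box side is a tree with $n$ edges. Together with its weakening it accounts for $n+1$ edges. An occurrence of that weakening has a label of size at least $n$, and so contributes at least $n-1$ to $|W|$.

Hence full experiments of $\nu$ satisfy $r\ge N-2h$. They also satisfy $s\ge N$. By Lemma 6(a), full experiments of $\rho$ satisfy
$$s\ge N+2L,\qquad r\ge N-2h.\tag{3}$$

*Two labellings of $\nu$.* Let $\Sigma_L$ take one copy of every box. Label every axiom by $1,\bot$. Label every weakening that is a premise of a cut by the dual of the label of the other premise. This is not circular, since such a weakening is a root of the forest. Label the remaining weakenings in one of two ways.

- With $?[\,]$, the estimates above are equalities, so $r=N-2h$.
- With $?[1]$, no empty multiset occurs. All labels other than those of cut weakenings are thin. Consequently all weakening labels lie in $P$.

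*Going back to $\rho$.* Lemma 6(b) gives skeletons $\Sigma_{L-1},\dots,\Sigma_0=\Sigma$. It transports the two labellings to $\Sigma$, giving $e^{\min}$ and $e^{\mathrm u}$.

Let $\delta_i$ be the depth of the step $\rho_i\to\rho_{i+1}$. The cuts of $\rho_i$ of depth less than $\delta_i$ are erasing. They remain erasing after the step, and no other cut appears at those depths. Hence $\delta_0\le\delta_1\le\cdots$.

By downward induction on $i$, every box of depth less than $\delta_i$ has exactly one copy in $\Sigma_i$. So each reduced cut occurs exactly once, and $s(\Sigma)=N+2L$.

Both bounds in (3) are therefore attained, and $L+h=\frac12(\min s-\min r)$. This number does not depend on the chosen reduction. By (F2), it equals $\mathrm{strong}(\rho)$. ∎

## 5. A uniform witness

**Lemma 8.** *Let $f$ be an ordinary experiment of a cut-free net, with result $z$. Then $s(f)\le|z|$, with equality if every axiom occurrence is labelled by a pair $\alpha,\alpha^\perp$.*

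*If $z$ is exhaustive, then $f$ is full, and the occurrences of $?[\,]$ in $z$ correspond exactly to the weakening occurrences. In that case every instance $(x,W)$ of $z$ comes from a closed experiment $e$ on the same skeleton, with result $x$ and $W(e)=W$.*

*Proof.* Since there are no cuts, distinct occurrences of logical edges give distinct nodes of $z$, and each label is the subtree at its node. The other nodes of $z$ are those strictly inside axiom labels. This proves the first claim.

Let $z$ be exhaustive. No box has main label $![\,]$, so $f$ is full. Hence a $?$-link with a premise has a nonempty label. An axiom label and its dual both occur in $z$, so neither contains an empty multiset. The occurrences of $?[\,]$ are thus exactly the weakening labels. To realize an instance, relabel the weakenings accordingly and apply the substitution to the axiom labels. ∎

**Proposition 9.** *Let $\rho=(\pi|\pi')$ be SN. There are exhaustive $z\in U(\pi)$ and $z'\in U(\pi')$ such that:*

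1. *some match $m$ on $z,z'$ has $\mathrm{in}(m)=\min_e s(e)$ and $\mathrm{out}(m)=\min_e r(e)$, where $e$ ranges over the full experiments of $\rho$;*
2. *the closed tuples $\theta z$ and $\theta z'$ are exhaustive, lie in $U(\pi)$ and $U(\pi')$, and satisfy $(\theta z'_{c'})^\perp\le\theta z_c$.*

*Proof.* Take $\Sigma$, $e^{\min}$ and $e^{\mathrm u}$ from Proposition 7. Restrict $e^{\mathrm u}$ to $\pi$. Keep its skeleton and its axiom labels, but relabel every weakening by $?[\,]$. This gives an ordinary experiment $\bar e$ of $\pi$. Define $\bar e'$ on $\pi'$ in the same way. These constructions do not depend on a mode.

Now fix any mode. The result of $e^{\mathrm u}$ is uniform by Lemma 2. By Corollary 4, $e^{\mathrm u}(a)$ is therefore uniform for every conclusion $a$ of $\pi$, including $c$.

The point $\bar e(a)$ is a pruning of $e^{\mathrm u}(a)$, and $e^{\mathrm u}(a)$ contains no empty multiset. By Lemma 5, the one-member family $\bar e(a)$ has sign $\le0$ for every conclusion $a$. By Lemma 3 with $Q=\{?[\,]\}$, the list of these signs is valid. So all of them are $0$.

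Thus the result of $\bar e$ lies in $U(\pi)$. It is exhaustive, since pruning does not create $![\,]$. The same holds for $\bar e'$.

Next, replace the labels $u,u^\perp$ of each axiom occurrence of $\bar e$ by $\alpha,\alpha^\perp$, where $\alpha$ is a fresh variable with $\theta\alpha=u$. (Fresh variables are used in this way in [2, 3].) Let $z$ be the new result, and define $z'$ likewise. Then $\theta z$ is the result of $\bar e$. So $z$ is exhaustive and lies in $U(\pi)$, and similarly for $z'$.

By Lemma 8, $|z|+|z'|=s(\Sigma)$. The experiment $e^{\min}$ has the same skeleton $\Sigma$. Substitute its axiom labels for the variables of $z,z'$, and its weakening labels for the occurrences of $?[\,]$. This gives a match with $\mathrm{out}=r(e^{\min})$, which proves 1.

Finally, put $x=e^{\mathrm u}(c)$. We have $?\mu\le\ ?[\,]$ for all $\mu$, and all constructors are monotone for $\le$. So every closed point is below its prunings. Thus $x\le\theta z_c$ and $x^\perp\le\theta z'_{c'}$, which gives $(\theta z'_{c'})^\perp\le x\le\theta z_c$. ∎

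**Example.** Let $\pi$ be a box whose content is a weakening. Let $c'$ be the conclusion of a $?$-link with two $\flat$-links, one below an axiom and the other below a box containing a $1$-link.

The full experiment minimizing $r$ labels $c$ by $![?[\,],?[\bot]]$, which is not uniform. Proposition 9 gives instead
$$z=\ ![?[\,],?[\,]],\qquad z'=(\alpha^\perp,\ ?[\alpha,![1]]),\qquad\theta\alpha=\ ![\bot].$$
Here $\mathrm{in}=8$ and the least value of $\mathrm{out}$ is $2$. The longest reduction has $(8-2)/2=3$ steps: a duplication, an ax step and an erasure.

## 6. Proofs of the theorems

A *lax experiment* of a net is a full skeleton with a closed label on every occurrence of a logical edge, subject to these rules.

- The premises of a cut have dual labels.
- The conclusions of an axiom have labels $\le u$ and $\le u^\perp$, for some closed $u$.
- The logical conclusion of any other link has a label $\le$ the point that the link computes.

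The links $1,\bot,\otimes$, ⅋ compute as before. A box computes $!\mu$, where $\mu$ lists the main labels of its copies. A $?$-link computes $?\lambda$, where $\lambda$ lists the premise labels of the attached $\flat$-occurrences. Every closed full experiment gives a lax experiment.

**Lemma 10.** *A net with a lax experiment is SN.*

*Proof.* We adapt the degree argument used for typed nets in [1, §4.3]. Every cut has an occurrence and $\le$ preserves heads, so there is no clash. Define the *degree* of a cut as the largest size of a label on a premise of one of its occurrences.

We first show that reducing a non-erasing cut $t$ yields a lax experiment in which the created cuts have smaller degree than $t$. Work at each occurrence of $t$. By transitivity, lowering a label preserves the rule at the link above it.

- *ax.* Let the cut have labels $x,x^\perp$, the latter on a conclusion of the axiom. Let the other conclusion of the axiom have label $y$. Then $x^\perp\le u^\perp$ and $y\le u$, so $y\le x$. The surviving edge keeps the label $y$.
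- *$1/\bot$.* There is nothing to do.
- *$\otimes$/⅋.* The cut has labels $x_1\otimes x_2$ and its dual. Lower the labels of the four premises to $x_1,x_2,x_1^\perp,x_2^\perp$.
- *$!/?$.* The cut has labels $!\mu$ and its dual. Consider an attached $\flat$-occurrence, with premise label $b$. There is $a\in\mu$ with $a^\perp\le b$, and there is a copy of the box whose main label is $\ge a$. Put a duplicate of that labelled copy at the $\flat$-occurrence. Lower its main label to $a$, and lower $b$ to $a^\perp$. The skeleton remains full. For any other $?$-link occurrence, the set of premise labels of its attached $\flat$-occurrences can only shrink, so its rule still holds.

In each case the labels of the created cuts are proper subterms of labels of $t$.

Now choose $t$ of greatest depth among the non-erasing cuts. Then no other non-erasing cut is duplicated, and their degrees do not change. Residues of erasing cuts are erasing. So the multiset of degrees of non-erasing cuts decreases in the well-founded multiset order. Iterating, we reach a net with only erasing cuts, and (F1) applies. ∎

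**Proof of Theorem A.** If $(\pi|\pi')$ is SN, use Proposition 9(2). Conversely, take ordinary experiments with results $z$ and $z'$. Their labels are closed, and they are full by Lemma 8. Lower the label of $c$ from $z_c$ to $(z'_{c'})^\perp$. This gives a lax experiment of $(\pi|\pi')$, so the net is SN by Lemma 10. ∎

**Proof of Theorem B.** By Lemma 8, any match $m$ yields a closed full experiment $e$ of $(\pi|\pi')$ with
$$s(e)\le\mathrm{in}(m),\qquad r(e)=\mathrm{out}(m).$$
So if a match exists, the net is SN by Lemma 10. Moreover, every match satisfies $\mathrm{in}(m)\ge\min_es(e)$ and $\mathrm{out}(m)\ge\min_er(e)$.

If the net is SN, Proposition 9(1) gives a match of $(S,S')$ attaining both bounds. Formula (2) then follows from Proposition 7. ∎

**Proof of Theorem C.** For a typed net $\rho$ with atomic axioms, let $\rho^\circ$ be obtained by replacing each axiom on $X,X^\perp$ by a $1$-link and a $\bot$-link. This preserves acyclicity.

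A cut of atomic type in $\rho$ joins two distinct axioms and reduces to one axiom. This step corresponds exactly to a $1/\bot$ step of $\rho^\circ$. All other steps commute with the replacement, and the cuts of the two nets correspond bijectively. Hence $\mathrm{strong}(\rho)=\mathrm{strong}(\rho^\circ)$. Typed nets are SN [9].

By Lemma 1 and the remark after it, $S$ and $S'$ are the multiset-based interpretations of $\pi^\circ$ and $\pi'^\circ$ in the sense of §2.3. They are therefore admissible, and Theorem B applies. ∎

## 7. Strictness and limits

**The theorems use strictly less information than [1].** The following example is of the kind found in [5]. Take two boxes, each with a $1$-link as the main conclusion of its content. Attach both boxes, through $\flat$-links, to one $?$-link. Add two $\bot$-links, attached through $\flat$-links to a second $?$-link. Put them either both in the first box or one in each box.

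In a multiset mode, $\kappa(![1^m],![1^n])=+$ for $m\ne n$, where exponents denote multiplicities. So a uniform result uses equally many copies of the two boxes, and the two nets have the same coherence and hypercoherence interpretations. Their relational interpretations differ, since only the second net can produce an odd number of $\bot$'s.

**Proposition 11.** *None of the following determines $\mathrm{strong}(\pi|\pi')$:*

1. *the set-based interpretations, even for typed axiom-free nets;*
2. *the usual typed interpretations, if non-atomic axioms are allowed;*
3. *the closed points of the multiset-based interpretations of untyped nets.*

*Proof.* (1) Let $\pi_n$ be a $?$-link with $n\ge1$ attached $\flat$-links, each below a $\bot$-link. All the $\pi_n$ have the same set-based interpretation. Cutting $\pi_n$ against a box containing a $1$-link gives a longest reduction of $n+1$ steps.

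(2) The axiom on $1\otimes1$ and its η-expansion have the same typed interpretation. Cutting them against the tensor of two $1$-links gives $1$ and $3$ steps respectively.

(3) We build nets $\pi_1,\pi_2$ whose two conclusions $c,d$ are conclusions of $?$-links.

A *gadget* consists of an identity with conclusions $u,v$, and a box $B$ containing a $1$-link. The edge $u\otimes B$ is attached through a $\flat$-link to $c$, and $v$ is attached through a $\flat$-link to $d$. There are two gadgets.

- In $G$, the identity is an axiom.
- In $G^\eta$, it is a box with main conclusion $v$ containing an axiom, whose other conclusion is attached through a $\flat$-link to a $?$-link with conclusion $u$.

The results of $G^\eta$ are exactly those results of $G$ in which the label of $u$ has head $?$.

For $i=1,2$, attach an edge $y_i\otimes o_i$ through a $\flat$-link to $c$. Here $y_i$ is a $?$-link with $i$ attached $\flat$-links, each below a $\bot$-link. The box $o_i$ contains a $1$-link, as main conclusion, and a gadget. In $\pi_1$, put $G$ in $o_1$ and $G^\eta$ in $o_2$. In $\pi_2$, swap them.

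Consider a closed ordinary experiment of either net with uniform result, taking $n_i$ copies of $o_i$. If $n_1=n_2$, swapping the gadget experiments gives the same result in the other net.

Suppose $n_1\ne n_2$. An occurrence of $G$ contributes an element $x\otimes\,![1^m]$ to $c$. Choose $i$ with $m\ne n_i$. If the head of $x$ were not $?$, this element and the label of $y_i\otimes o_i$ would form a pair of sign $0\otimes+=+$. That contradicts uniformity. So every gadget result that occurs can be produced by both gadgets, and again the other net has the same result. Thus $\pi_1$ and $\pi_2$ have the same closed uniform results in each multiset mode.

Let $\pi'$ be a box whose content has conclusion $p\mathbin{⅋}q$. Here $p$ is a box containing a $1$-link, as main conclusion, and a $\bot$-link attached through a $\flat$-link to the $?$-link $q$. Cut $\pi'$ against $c$ and reduce in stratified order.

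The first cut takes one step. The cut on $y_i\otimes o_i$ takes one multiplicative step, two exponential steps and $2i$ unit steps, and it releases $i$ copies of the gadget in $o_i$. Each copy of $G$ takes four steps, one of each kind. Each copy of $G^\eta$ takes one further exponential step. No weakening occurs, so Proposition 7 gives
$$\mathrm{strong}(\pi_1|\pi')=1+5+7+4+2\cdot5=27,$$
$$\mathrm{strong}(\pi_2|\pi')=1+5+7+5+2\cdot4=26.\qquad∎$$

So the length theorems need multiplicities, and they need either atomic axioms or points with variables. Theorem A needs none of these.
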